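\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}
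\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Stability conditions on $\PP^n$]{Stability conditions on $\PP^n$ with no semistable exceptional objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $n \geq 3$ the principal component of the space of Bridgeland stability conditions on $\PP^n$ has a nonempty open subset on which no exceptional object and no skyscraper sheaf is semistable. This component is therefore not the union of its geometric and algebraic parts, contrary to a conjecture of Wu and Zhang for $\PP^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper, we construct Bridgeland stability conditions on $\PP^n$, $n \geq 3$, for which every exceptional object and every skyscraper sheaf is unstable. They lie in the same connected component as the standard stability conditions. As a consequence, the description of this component on $\PP^2$ due to Li \cite{Li17} does not extend to any higher dimension. Its extension to $\PP^3$ was conjectured by Wu and Zhang \cite{WZ}.

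There are two familiar kinds of stability conditions on projective space. The \textit{geometric} ones make all skyscraper sheaves stable. They underlie the recent construction of stability conditions on arbitrary projective varieties \cite{Li26, LLL}. The \textit{algebraic} ones, introduced by Macr\`i \cite{Mac}, are built from a full exceptional collection, whose members they make stable. Mutation supplies infinitely many such collections, and hence infinitely many open sets in the stability manifold.

In the best understood cases these constructions account for everything. Every stability condition on $\PP^1$ is algebraic \cite{Mac}. Otani and Wu \cite{OW}, extending work of Dimitrov and Katzarkov \cite{DK}, proved the same for all acyclic quivers. On $\PP^2$, Li showed that the principal component $\Stab^\dagger(\PP^2)$ is the union of the geometric and algebraic stability conditions, and deduced that it is contractible. Wu and Zhang conjectured that likewise
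\begin{equation} \label{conj}
\Stab^\dagger(\PP^3) = \Stab^{\mathrm{Geo}}(\PP^3) \cup \Stab^{\mathrm{Alg}}(\PP^3),
\end{equation}
and that this space is contractible.

\subsection{Stability conditions on $\PP^n$} We measure the instability of an object by its \textit{width}, the difference between the largest and smallest phases of its Harder--Narasimhan factors. Our main result is the following.

\begin{theorem}[= Theorem \ref{main}] \label{intro-main}
Let $n \geq 3$ and $R \geq 0$. There is a nonempty open subset of $\Stab^\dagger(\PP^n)$ on which every exceptional object and every skyscraper sheaf has width greater than $R$. Each point of this subset has distance greater than $R/2$ from every geometric and every algebraic stability condition.
\end{theorem}

In particular \eqref{conj} is false, and it stays false if the right-hand side is replaced by its closure, or by its neighborhood of any finite radius. We do not decide whether $\Stab^\dagger(\PP^3)$ is contractible. The theorem covers all exceptional objects of the derived category, and its proof uses no classification of them.

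The construction centers on one object $M$. Under Beilinson's equivalence it is the module $\fm/\fm^4$, where $\fm$ is the irrelevant ideal. On $\PP^2$ this is a line bundle, but for $n \geq 3$ it is rigid with $\Ext^2(M,M) \neq 0$. We deform an algebraic stability condition until the mass of $M$ is nearly zero, and then wind the central charge of $M$ many times around the origin. To carry out the first step we need the following Bogomolov inequality.

\begin{theorem}[= Theorem \ref{bog}]
Let $X = X_0 \oplus X_1 \oplus X_2$ be a graded module over a polynomial ring in $N$ variables, with dimension vector $(a,b,c)$. If $X$ is stable in the sense of King for some weight, then
\[(Nb-a)(Nb-c) \geq (N-1)^2ac.\]
\end{theorem}

Several of our techniques have precedents. Winding around a massless spherical object is familiar from K3 surfaces \cite{Br08} and local $\PP^2$ \cite{BM}, where it amounts to applying an autoequivalence. Massless objects in general are studied in \cite{Bol, BPPW}. Our proof of the Bogomolov inequality is a finite-dimensional version of L\"ubke's \cite{Lub}; see \cite{AG} for quiver bundles. We carry a quadratic inequality across walls as in \cite[Appendix A]{BMS}, and the estimate we obtain is a form of the mass--Hom bound of \cite{HLR}. The use of characters to constrain exceptional objects is due to Polishchuk \cite{Pol}.

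Section \ref{prelim} recalls the necessary background and introduces $M$. In Section \ref{bog-section} we prove the Bogomolov inequality and show that the class of $M$ is isolated among stable classes. The stability conditions are constructed in Section \ref{rot-section}, and Theorem \ref{intro-main} is proved in Section \ref{exc-section}.

\section{Preliminaries} \label{prelim}
We work over $\CC$, fix $n \geq 3$, and put $N = n+1$. We write $\hom$ and $\ext^p$ for the dimensions of $\Hom$ and $\Ext^p$, and $\hom^\bullet(X,Y) = \sum_p \hom(X,Y[p])$. An object $E \in D^b(\PP^n)$ is \textit{exceptional} if $\hom^\bullet(E,E) = 1$.

\subsection{Stability conditions} We refer to \cite{Br07} for the definition of a stability condition $\sigma = (Z,\cP)$. We always require the support property on $K(\PP^n)$. That is, for every linear function $f \colon K(\PP^n) \to \CC$ the number
\[\|f\|_\sigma = \sup\{|f(X)|/|Z(X)| : X \text{ is $\sigma$-stable}\}\]
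is finite. The \textit{heart} of $\sigma$ is $\cP((0,1])$. The Harder--Narasimhan filtration of an object $X \neq 0$ can be refined to one with \textit{stable factors}, whose phases decrease weakly from $\phi^+_\sigma(X)$ to $\phi^-_\sigma(X)$. The \textit{width} of $X$ is $\phi_\sigma^+(X) - \phi_\sigma^-(X)$. The \textit{distance} $d(\sigma,\tau)$ is the supremum of $|\phi^\pm_\sigma(X) - \phi^\pm_\tau(X)|$ over all $X \neq 0$ and both signs.

\begin{definition}
A stability condition is \textit{geometric} if all skyscraper sheaves $\OO_x$ are stable. It is \textit{algebraic} if some full exceptional collection consists of semistable objects.
\end{definition}

This notion of algebraic includes the ones used in \cite{Mac, Li17, WZ}. We need Bridgeland's deformation theorem in the following form; see \cite[Theorem 7.1 and Lemma 6.4]{Br07}, \cite[Lemma 4.5]{Br08} and \cite[Appendix B]{BM}.

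\begin{theorem} \label{deform}
Let $\sigma = (Z,\cP)$ be a stability condition and $0 < \eta < 1/8$. If $\|Z' - Z\|_\sigma < \sin(\pi\eta)$, then there is a unique stability condition $\sigma'$ with central charge $Z'$ and $d(\sigma,\sigma') < \eta$. It depends continuously on $Z'$.
\end{theorem}

We also use the standard facts that stability of a fixed object is an open condition and that semistability is a closed one (see \cite[Section 9]{Br08}). The next lemma is well known too.

\begin{lemma} \label{heart}
Along a path of stability conditions with constant $\im Z$, the heart is constant.
\end{lemma}

\begin{proof}
Let $\sigma = (Z,\cP)$ and $\sigma' = (Z',\cP')$ have $\im Z = \im Z'$ and distance less than $1/4$. Take $0 \neq X \in \cP'(\phi)$ with $0 < \phi \leq 1$. Its Harder--Narasimhan filtration for $\sigma$ is a filtration in the abelian category $\cP'((\phi - \frac12, \phi + \frac12])$. If the first factor $Y$ has $\sigma$-phase greater than $1$, then $\im Z(Y) < 0$, while $Z'(Y)$ has phase in $(\phi - \frac12,\phi] \subset (0,1]$. If the last factor $Y$ has $\sigma$-phase at most $0$, then $\im Z(Y) \leq 0$, while $Z'(Y)$ has phase in $[\phi,\phi+\frac12] \subset (0,1)$. Both are impossible. So one heart contains the other, and they are equal.
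\end{proof}

\subsection{Modules and stability conditions on $\PP^n$} Let $V = H^0(\OO(1))$, with basis $x_1, \dots, x_N$. Let $S = \operatorname{Sym} V$ and $\fm = (x_1,\dots,x_N)$. We write $\cB$ for the category of finite-dimensional graded $S$-modules concentrated in degrees $0,\dots,n$. The functor $X \mapsto \bigoplus_{j=0}^n R\Gamma(X(j))$ identifies $D^b(\PP^n)$ with $D^b(\cB)$ \cite{Bei, Bon}. Truncating a free resolution gives a projective resolution in $\cB$, so Ext groups in $\cB$ may be computed in graded $S$-modules.

Let $L_j$ be the simple module in degree $j$. By the Koszul resolution,
\begin{equation} \label{koszul}
\Ext^p(L_i,L_j) = 0 \quad \text{unless } p = j-i \geq 0.
\end{equation}
Thus $(L_0,\dots,L_n)$ is a full exceptional collection. Let $\cD_j$ be the triangulated subcategory generated by $L_0,\dots,L_j$, and let $\cC = \cB \cap \cD_2$ be the category of modules concentrated in degrees $0,1,2$.

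For each integer $m \geq 0$, the extension closure $\cB_m$ of
\[L_0,\ L_1,\ L_2,\ L_3[-3m],\ \dots,\ L_n[-nm]\]
is the heart of a bounded t-structure, with these as its simple objects \cite[Lemmas 3.14 and 3.16]{Mac}. Any choice of their central charges in the upper half-plane defines an algebraic stability condition. All of these, for all $m$, lie in one connected component \cite[Lemma 3.19]{Mac}. This is the \textit{principal component} $\Stab^\dagger(\PP^n)$. A component satisfying \eqref{conj} contains all algebraic stability conditions, so it must be this one.

\begin{example} \label{point}
The sheaf $\OO_x$ corresponds to a cyclic module of dimension one in each degree. It is stable for the heart $\cB_0 = \cB$ when the phases of $L_0, \dots, L_n$ decrease strictly. So $\Stab^\dagger(\PP^n)$ contains geometric stability conditions.
\end{example}

\subsection{The module $M$} We set
\[M = (\fm/\fm^4)(1) = S_1 \oplus S_2 \oplus S_3 \in \cC.\]
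Its dimension vector is $[M] = \frac{N}{6}\big(6,\ 3(N+1),\ (N+1)(N+2)\big)$. We write $\add M$ for the category of finite direct sums of copies of $M$, and $\langle M \rangle$ for the triangulated subcategory generated by $M$. We write $M^\perp$ for the category of objects $X$ with $\hom^\bullet(M,X) = 0$.

\begin{example}
On $\PP^3$ we have $L_3 = \OO(-3)$, and $M[-1]$ is the kernel of the evaluation map $S_4 \otimes \OO(-3) \to \OO(1)$. It is a bundle of rank $34$.
\end{example}

Let $\xi_i$ denote exterior multiplication by the $i$th vector of the dual basis of $V^*$.

\begin{lemma} \label{extM}
\begin{enumerate}
\item For $X \in \cC$, the groups $\Ext^p(M,X)$ are the cohomology of the complex
\[X_0 \otimes V^* \xrightarrow{d_0} X_1 \otimes \Lambda^2V^* \xrightarrow{d_1} X_2 \otimes \Lambda^3V^*\]
with differential $\sum x_i \otimes \xi_i$, placed in degrees $0,1,2$.
\item We have $\Hom(M,M) = \CC$ and $\Ext^p(M,M) = 0$ for $p \neq 0,2$, and
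\[e := \ext^2(M,M) = \tfrac{1}{36}(N^2-1)(N^2-4)(N^2-9) \geq 35.\]
\item For $3 \leq j \leq n$ we have $\Ext^p(M,L_j) = 0$ for $p \neq j-2, j$, and
\[\ext^{j-2}(M,L_j) > \ext^j(M,L_j) > 0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
In degrees at most $2$, the minimal free resolution of $M$ agrees with the Koszul resolution of $\fm(1)$. This gives (1). For $X = M$ the complex is part of the exact Koszul complex
\[0 \to S_0 \to S_1 \otimes V^* \to S_2 \otimes \Lambda^2V^* \to S_3 \otimes \Lambda^3V^* \to \cdots.\]
So $\hom(M,M) = 1$ and $\ext^1(M,M) = 0$, and the Euler characteristic gives $e$.

For (3), the group $\Ext^p(M,L_j)$ is dual to the part of $\Tor_p(M,\CC)$ of degree $j$. The ideal $\fm^d$ has a linear resolution with $p$th Betti number $\binom{N+d-1}{d+p}\binom{d+p-1}{p}$ \cite{BE}. The maps $\Tor_p(\fm^4,\CC) \to \Tor_p(\fm,\CC)$ vanish for degree reasons. Hence the only nonzero groups have dimensions $\ext^{j-2}(M,L_j) = \binom{N+3}{j+1}\binom{j}{3}$ and $\ext^j(M,L_j) = \binom{N}{j+1}$.
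\end{proof}

\begin{definition}
The \textit{size} of an object $X$ is
\[s(X) = \hom^\bullet(M,X) + \hom^\bullet(X,M) + \sum_{j=0}^n \hom^\bullet(\OO(-j),X).\]
\end{definition}

Size is invariant under shifts, subadditive in exact triangles, and at least $1$ on nonzero objects. Each linear function on $K(\PP^n)$ is bounded by a constant times $s$. For $X \in \cC$ we have $s(X) = O(\dim X)$. The next lemma is our main use of the rigidity of $M$.

\begin{lemma} \label{count}
Suppose $X$ is an iterated extension of $p$ copies of $M$ and of objects $Y_1,\dots,Y_r$, in any order. If $\Hom(M,X) = 0$ or $\Hom(X,M) = 0$, then $p \leq \sum s(Y_i)$.
\end{lemma}

\begin{proof}
Put $f(U) = \hom(M,U) - \hom(M,U[1])$. For a triangle $U' \to U \to Y$, the long exact sequence gives
\[f(U) \geq f(U') + \hom(M,Y) - \hom(M,Y[1]) - \hom(M,Y[-1]).\]
So a factor $M$ raises $f$ by at least $1$, and a factor $Y_i$ lowers it by at most $s(Y_i)$. Thus $\hom(M,X) \geq f(X) \geq p - \sum s(Y_i)$. The bound for $\hom(X,M)$ is dual.
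\end{proof}

\section{A Bogomolov inequality for modules} \label{bog-section}
A nonzero module $X \in \cC$ is stable in the sense of King for a weight $\theta \colon \Z^3 \to \Z$ if $\theta(X) = 0$ and $\theta(Y) < 0$ for all submodules $0 \neq Y \subsetneq X$.

\begin{theorem} \label{bog}
If $X \in \cC$ is stable for some weight and has dimension vector $(a,b,c)$, then
\[Q(a,b,c) := (Nb-a)(Nb-c) - (N-1)^2ac \geq 0.\]
\end{theorem}

\begin{proof}
The module $X$ is indecomposable. If $c = 0$, then either $b = 0$ or $X_0$ embeds in $X_1 \otimes V^*$, so $Q = Nb(Nb-a) \geq 0$. The case $a = 0$ is dual. So assume $a,c > 0$, which forces $b > 0$.

Let $A_i \colon X_0 \to X_1$ and $B_i \colon X_1 \to X_2$ be multiplication by $x_i$, so that $B_iA_j = B_jA_i$. By King's theorem \cite[Proposition 6.5]{King}, there are Hermitian metrics on $X_0$, $X_1$, $X_2$ for which the three operators
\[\sum A_i^*A_i, \qquad \sum A_iA_i^* - \sum B_i^*B_i, \qquad \sum B_iB_i^*\]
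are scalars. The first and last are positive because $X$ is indecomposable. We rescale the metrics on $X_0$ and $X_2$ so that both equal $1$, and write
\[U = \sum A_iA_i^* = \frac{a}{b} + U_0, \qquad W = \sum B_i^*B_i = \frac{c}{b} + W_0.\]
Then $U_0$ and $W_0$ are traceless, and each is a positive multiple of the other. In particular $\tr(U_0W_0) \geq 0$.

All norms below are Hilbert--Schmidt norms. Our normalization gives $\sum_{i,j}\|A_iA_j^*\|^2 = a$ and $\sum_{i,j}\|B_j^*B_i\|^2 = c$. The relations give
\[\sum_{i,j}\tr\big(A_iA_j^*(B_j^*B_i)^*\big) = \sum_{i,j}\tr\big(B_jA_i(B_iA_j)^*\big) = \sum_{i,j}\|B_jA_i\|^2 = \tr(UW).\]
For $\lambda,\mu \geq 0$, put $\kappa = (\mu c - \lambda a)/(Nb)$ and define operators on $X_1$ by
\[\Theta_{ij} = \lambda A_iA_j^* - \mu B_j^*B_i + \kappa\delta_{ij}.\]
Expanding the squares, we obtain
\begin{equation} \label{bochner}
\sum_{i,j}\|\Theta_{ij}\|^2 + 2\lambda\mu\tr(U_0W_0) = \frac{\lambda^2a(Nb-a) - 2\lambda\mu(N-1)ac + \mu^2c(Nb-c)}{Nb}.
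\end{equation}
So the numerator is nonnegative for $\lambda,\mu \geq 0$. Its middle coefficient is negative, so it is a positive semidefinite form. Its determinant is $ac\,Q(a,b,c)$.
\end{proof}

\begin{example}
The inequality is sharp: $Q$ vanishes on the dimension vector of $S_d \oplus S_{d+1} \oplus S_{d+2}$ for every $d \geq 0$. In particular $Q([M]) = 0$.
\end{example}

\subsection{Isolating the module $M$} We define a central charge on $\cC$ by
\[Z^\circ(L_0) = -1+i, \qquad Z^\circ(L_1) = 2Ni, \qquad Z^\circ(L_2) = 1+i,\]
and write $\phi^\circ \in [\frac14,\frac34]$ for the phase. A $Z^\circ$-stable module $X$ is stable for the weight $\im(Z^\circ(-)\overline{Z^\circ(X)})$.

\begin{lemma}
The module $M$ is $Z^\circ$-stable.
\end{lemma}

\begin{proof}
The only nonzero proper submodules of $M$ invariant under $GL(V)$ are $M_{\geq 1}$ and $M_{\geq 2}$. Both have smaller phase than $M$, because $\phi^\circ(M/M_{\geq 1}) = \frac34$ and $\phi^\circ(M_{\geq 2}) = \frac14$. The Harder--Narasimhan filtration is invariant, so $M$ is semistable. The sum of the stable submodules of phase $\phi^\circ(M)$ is also invariant, so $M$ is a direct sum of stable modules. Finally, $\Hom(M,M) = \CC$.
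\end{proof}

\begin{proposition} \label{isolated}
The vector $[M]/\dim M$ is not in the closure of the set of vectors $[X]/\dim X$, where $X \in \cC$ is $Z^\circ$-stable and $X \not\cong M$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of such modules $X$ with $[X] = (a,b,c) = u([M] + o(1))$, where $u = a/N$. We will find nonzero maps $M \to X$ and $X \to M$ far along the sequence. This is impossible for non-isomorphic stable modules.

We first show that $\hom(M,X) = u + o(u)$. Use the notation of the proof of Theorem \ref{bog} with $\lambda = N+1$ and $\mu = 3$. The right side of \eqref{bochner} is homogeneous of degree one in $(a,b,c)$ and vanishes at $[M]$, so it is $o(u)$. Thus $\|\Theta_{ij}\|^2$ and $\tr(U_0W_0)$ are $o(u)$. Since $\sum\Theta_{ii} = \lambda U_0 - \mu W_0$, also $\|W_0\|^2 = o(u)$.

Consider the operator $\Delta = \lambda d_0d_0^* + \mu d_1^*d_1$ on the middle term of the complex in Lemma \ref{extM}(1), taking the dual basis of $V^*$ to be orthonormal. We have $\xi_j^*\xi_i = \delta_{ij} - \xi_i\xi_j^*$, and $\sum\xi_i\xi_i^* = 2$ on $\Lambda^2V^*$. Therefore
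\[\Delta = h + \mu W_0 \otimes 1 + \sum_{i,j}\Theta_{ij} \otimes \xi_i\xi_j^*, \qquad h = \frac{\mu c}{b} - 2\kappa = N + o(1).\]
So $\|\Delta - h\|^2 = o(u)$. Let $r = O(u)$ be the rank of $d_0$. The image of $d_0$ is preserved by $\Delta$, and the trace of $\Delta$ on it is
\[\lambda\tr(d_0^*d_0) = \lambda(N-1)a = (N^2-1)Nu.\]
By Cauchy--Schwarz this trace differs from $rh$ by at most $\sqrt{r}\,\|\Delta - h\| = o(u)$. Hence $r = (N^2-1)u + o(u)$, and $\hom(M,X) = Na - r = u + o(u)$.

Now let $K$, $I$ and $Y$ be the kernel, image and cokernel of the evaluation map $M \otimes \Hom(M,X) \to X$. Note that $\Hom(M,K) = 0$. Put $\theta = \im(Z^\circ(-)/Z^\circ(M))$. Stability of $X$ gives $\phi^\circ(I) \leq \phi^\circ(M) + o(1)$, so $\theta(K) = -\theta(I) \geq -o(u)$.

A complete flag in $\Hom(M,X)$ induces a filtration of $K$ whose factors are submodules of $M$. On the nonzero proper submodules of $M$, the function $\theta$ is bounded above by a negative constant. So only $o(u)$ factors are of this kind. By Lemma \ref{count}, only $o(u)$ factors equal $M$. Thus $\dim K = o(u)$, and comparing dimensions gives $\dim Y = o(u)$. We conclude that
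\[\hom(X,M) \geq \hom(M,X) - \hom(K,M) - \ext^1(Y,M) = u + o(u). \qedhere\]
\end{proof}

\section{Rotating the module $M$} \label{rot-section}
Fix $m \geq 1$ and put $L_j' = L_j[-jm]$ for $3 \leq j \leq n$. By \eqref{koszul}, the heart $\cB_m$ is the direct sum of $\cC$ and the categories $\add L_j'$. We extend $Z^\circ$ by $Z^\circ(L_j') = 1+i$. This defines a point of $\Stab^\dagger(\PP^n)$ whose stable objects are the shifts of the $L_j'$ and of the $Z^\circ$-stable modules in $\cC$.

We divide its central charge by $-Z^\circ(M)$, add $1 - \phi^\circ(M)$ to all phases, and call the result $\sigma_1 = (Z_1,\cP_1)$. Then $M$ is $\sigma_1$-stable of phase $1$, we have $Z_1(M) = -1$, and $\im Z_1$ has discrete image. Let $\cA$ be the heart of $\sigma_1$. From now on $H^q$ denotes cohomology with respect to $\cA$.

\begin{lemma} \label{A}
\begin{enumerate}
\item The category $\add M$ is a Serre subcategory of $\cA$. An object lies in $\langle M \rangle$ if and only if all of its cohomology lies in $\add M$.
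\item There is an integer $g \geq 2$ with $\Hom(\cA,\cA[p]) = 0$ for $p > g$.
\item The heart $\cA$ is the direct sum of $\cA \cap \cD_2$ and the categories $\add L_j'$. For $j \geq 3$, $Y \in \cA \cap \cD_{j-1}$ and $p \leq m$, we have $\Hom(Y,L_j'[p]) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A stable object of phase $1$ is simple in $\cA$, and $\Ext^1(M,M) = 0$. This gives (1). Since $\frac14 < \phi^\circ(M) < \frac34$, the heart $\cA$ is generated under extensions by the $L_j'$ and by certain objects of $\cC$ and $\cC[-1]$. So (2) and (3) follow from \eqref{koszul}.
\end{proof}

\subsection{Decreasing the mass} The vector $w = (N,-1,N) \in K(\cC)$ satisfies $Z_1(w) = 0$. Choose a real linear function $\ell$ on $K(\PP^n)$ with $\ell(M) = \ell(w) = 1$, and put
\[Z_t = Z_1 + (1-t)\ell, \qquad 0 \leq t \leq 1.\]
Thus $Z_t(M) = -t$. We call a stable object \textit{heavy} if it is not a shift of $M$.

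\begin{lemma} \label{start}
There is $\delta > 0$ such that $|Z_t(X)| \geq \delta s(X)$ for all $t \in [0,1]$ and all heavy $\sigma_1$-stable objects $X$.
\end{lemma}

\begin{proof}
This is clear for the finitely many $L_j'$, since $\im Z_1(L_j') \neq 0$. On $K(\cC) \otimes \mathbb{R}$, the kernel of $Z_t$ is spanned by $(1-t)[M] + tw$. Writing $[M] = (a,b,c)$, we have
\[Q([M] + zw) = (Nb - a - 2Nz)(Nb - c - 2Nz) - (N-1)^2(a+Nz)(c+Nz).\]
The constant term vanishes. The coefficients of $z$ and $z^2$ are negative, because $Nb > a$, $Nb > c$ and $N \geq 4$. So $Q$ is negative on the kernel of $Z_t$ for $0 < t \leq 1$. By Theorem \ref{bog} and Proposition \ref{isolated}, no $Z_t$ with $t \in [0,1]$ vanishes anywhere on the closure of the set in that proposition. The lemma follows by compactness.
\end{proof}

\begin{proposition} \label{shrink}
The stability condition $\sigma_1$ extends to a path $\sigma_t$, $0 < t \leq 1$, with central charges $Z_t$ and constant heart $\cA$. The object $M$ is $\sigma_t$-stable of phase $1$. There is a constant $C$ such that
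\[s(X) \leq C|Z_u(X)|\]
for all $t \in (0,1]$, all $u \in [0,1]$ and all heavy $\sigma_t$-stable objects $X$.
\end{proposition}

\begin{proof}
Write $Z_t = \rho_t + iy$, and choose $B$ with $|\rho_t|, |\ell| \leq Bs$. Consider the quadratic form
\[q = Ky^2 + \rho_0\rho_1, \qquad K = 1 + 4B^2/\delta^2.\]
We claim that every heavy $\sigma_1$-stable object satisfies
\begin{equation} \label{qbound}
q(X) \geq \delta^2s(X)^2/4.
\end{equation}
If $|y(X)| \geq \delta s(X)/2$, this follows from the choice of $K$. Otherwise Lemma \ref{start} gives $|\rho_t(X)| \geq \delta s(X)/2$ for all $t$. Then $\rho_0(X)$ and $\rho_1(X)$ have the same sign, and \eqref{qbound} follows again.

Let $J \subset (0,1]$ be the largest interval containing $1$ on which the path exists. By Lemma \ref{heart} the heart is $\cA$ throughout $J$. The stable objects of phase $1$ are the simple objects of $\cA$ with $y = 0$, so they do not depend on $t$.

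We show that \eqref{qbound} holds for every heavy $X \in \cA$ that is $\sigma_t$-stable for some $t \in J$, by induction on the discrete quantity $y(X) \geq 0$. We may assume that $X$ is not $\sigma_1$-stable, so $y(X) > 0$. Then $X$ is strictly semistable at some $u \in (t,1]$. Its stable factors $Y_i$ there have $0 < y(Y_i) < y(X)$, so they are heavy and satisfy \eqref{qbound}. We have
\begin{equation} \label{qu}
q = Ky^2 + \rho_u^2 + (2u-1)\rho_u\ell - u(1-u)\ell^2.
\end{equation}
The ratio $\rho_u/y$ is the same for $X$ and all $Y_i$. On these classes we can therefore write $q = y^2f(\ell/y)$ for a single concave polynomial $f$. Since $\sqrt{f}$ is concave on the interval where $f \geq 0$, we get $q(X) \geq 0$ and
\[\sqrt{q(X)} \geq \sum\sqrt{q(Y_i)} \geq \frac{\delta}{2}\sum s(Y_i) \geq \frac{\delta}{2}s(X).\]
This completes the induction.

For any $u \in [0,1]$, \eqref{qbound} and \eqref{qu} give $\delta^2s^2/4 \leq K|Z_u|^2 + Bs|Z_u|$ on heavy $\sigma_t$-stable objects. This yields $s \leq C|Z_u|$. In particular $\|\ell\|_{\sigma_t} \leq \max(BC,1/t)$ for $t \in J$, so Theorem \ref{deform} shows that $J = (0,1]$.
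\end{proof}

\subsection{Increasing the phase} We now move the central charge of $M$ along a small circle.

\begin{definition}
A \textit{light family of phase $\theta \in \mathbb{R}$} is a family $\tau_\eps \in \Stab^\dagger(\PP^n)$, defined for all sufficiently small $\eps > 0$, such that:
\begin{enumerate}
\item $\tau_\eps$ has central charge $Z_0 + \eps\exp(i\pi\theta)\ell$;
\item $M$ is $\tau_\eps$-stable of phase $\theta$;
\item for some $C$ independent of $\eps$, all heavy $\tau_\eps$-stable $X$ satisfy $s(X) \leq C|Z_0(X)|$.
\end{enumerate}
\end{definition}

By Proposition \ref{shrink}, the $\sigma_\eps$ form a light family of phase $1$. In the next statement the constant $C$ may grow, but the size of the step does not depend on it.

\begin{proposition} \label{rotate}
Given a light family $\tau_\eps$ of phase $\theta$, there is a light family $\tau'_\eps$ of phase $\theta + \frac{1}{100}$ with the following property. If $X$ is heavy and $\tau_\eps'$-stable of phase $\phi$, then its heavy $\tau_\eps$-stable factors have phases $\phi + O(\eps)$, uniformly in $X$.
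\end{proposition}

\begin{proof}
We take $\eps$ small and drop it from the notation. Let $Z$ and $Z'$ be the old and new central charges, and put $\eta = 1/20$. For heavy $\tau$-stable $Y$, condition (3) gives, uniformly in $Y$,
\begin{equation} \label{ratio}
Z(Y) = (1 + O(\eps))Z_0(Y), \qquad Z'(Y) = (1+O(\eps))Z_0(Y), \qquad |Z_0(Y)| \geq 1/C.
\end{equation}
Also $|Z'(M)/Z(M) - 1| \leq \pi/100$. So $\|Z' - Z\|_\tau < \sin(\pi\eta)$. Theorem \ref{deform} gives $\tau' = (Z',\cP')$ in $\Stab^\dagger(\PP^n)$ with $d(\tau,\tau') < \eta$.

To check (2), break $M$ into its $\tau'$-stable factors, and break these into their $\tau$-stable factors $Y_i$. The $\tau$-phases of the $Y_i$ are within $2\eta$ of $\theta$, so the numbers $Z'(Y_i)$ have phases within $3\eta$ of $\theta$. Their sum has absolute value $\eps$, so $|Z'(Y_i)| \leq 2\eps$. By \eqref{ratio} no $Y_i$ is heavy. Hence each $Y_i$ is $M$, and there is only one of them. So $M$ is $\tau'$-stable, necessarily of phase $\theta + \frac{1}{100}$.

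To check (3), let $X$ be heavy and $\tau'$-stable of phase $\phi$. Its $\tau$-stable factors have phases within $\eta$ of $\phi$. They consist of $p \geq 0$ copies of a single shift $M[j]$ and of heavy objects $Y_1,\dots,Y_r$, listed in the order of the filtration. Since $X$ and $M[j]$ are non-isomorphic and $\tau'$-stable, one of $\Hom(M[j],X)$ and $\Hom(X,M[j])$ vanishes. Lemma \ref{count} gives $p \leq \sum s(Y_i)$, and in particular $r \geq 1$. The numbers $Z_0(Y_i)$ have phases within $2\eta$ of $\phi$, and their sum is $Z_0(X)$. Therefore
\[s(X) \leq (1+s(M))\sum s(Y_i) \leq (1+s(M))\,C\sum|Z_0(Y_i)| \leq 2(1+s(M))\,C\,|Z_0(X)|.\]

It remains to bound the phases of the $Y_i$. The filtration of $X$ is a filtration in the abelian category $\cP'((\phi - \frac12,\phi+\frac12])$. There $X$ has a quotient $U$ fitting in an exact sequence
\[0 \to Y_r \to U \to M[j]^{\oplus p'} \to 0.\]
Its class is a linear map $\CC^{p'} \to \Ext^1(M[j],Y_r)$. Splitting off the copies of $M[j]$ in the kernel, we may assume $p' \leq s(Y_r) \leq C|Z_0(Y_r)|$. Then $Z'(U) = (1+O(\eps))Z(Y_r)$. Since $X$ is $\tau'$-stable, $Z'(U)$ has phase at least $\phi$. So $Y_r$ has $\tau$-phase at least $\phi - O(\eps)$. The dual argument, with a subobject of $X$, shows that $Y_1$ has $\tau$-phase at most $\phi + O(\eps)$.
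\end{proof}

\begin{proposition} \label{tauk}
For each integer $k \geq 1$ there is $\tau^k \in \Stab^\dagger(\PP^n)$ with the following property. Let $R \geq 0$ be an integer, and let $X$ be an object whose $\tau^k$-phases lie in $(0,R+1]$. Then
\begin{enumerate}
\item $\Hom(M,X[p]) = 0$ for $p \leq k-R-2$;
\item $H^q(X) = 0$ for $q < -R-1$, and $H^q(X) \in \add M$ for $q \geq 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{rotate} $100(k-1)$ times, starting from the family $\sigma_\eps$. Let $\tau^k$ be a member of the resulting family, with $\eps$ so small that the errors $O(\eps)$ add up to less than $1$. Then $M$ is $\tau^k$-stable of phase $k$, which gives (1).

Tracing stable factors back through the steps, we see that $X$ is an iterated extension of shifts of $M$ and of $\sigma_\eps$-stable objects with phases in $(-1,R+2)$. The heart of $\sigma_\eps$ is $\cA$. So Lemma \ref{A}(1) gives $H^q(X) \in \add M$ for $q \notin [-R-1,1]$. If the lowest nonzero cohomology of $X$ had degree $q < -R-1$, we would have $\Hom(M,X[q]) \neq 0$, contradicting (1).
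\end{proof}

\section{Destabilizing exceptional objects} \label{exc-section}
We now show that $\tau^k$ has the properties claimed in Theorem \ref{intro-main} when $m$ and $k$ are large. An exceptional object of small width is first forced into $M^\perp$ and then into $\cD_2$. A computation with characters rules out this last case.

\begin{notation}
Fix an integer $R \geq 0$, and carry out the construction of Section \ref{rot-section} with $m = R+3$. This fixes $\cA$ and the integer $g$ of Lemma \ref{A}. By Example \ref{point} there is an integer $g'$ such that $H^q(\OO_x) = 0$ for all $x$ and all $|q| > g'$. Fix
\[k > 2R + 2g + 2g' + 4.\]
We call an object \textit{narrow} if its $\tau^k$-phases lie in $(0,R+1]$. Every object of width at most $R$ has a narrow shift. We write $X^{\leq q}$ and $X^{\geq q}$ for truncations with respect to $\cA$.
\end{notation}

\begin{lemma} \label{sky}
No shift of a skyscraper sheaf is narrow.
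\end{lemma}

\begin{proof}
Suppose a shift $X$ of $\OO_x$ is narrow. Since $X \notin \cD_2$, Proposition \ref{tauk}(2) shows that $H^q(X) \neq 0$ for some $q \leq 1$. So $X = X^{\leq 2g'+1}$, and $\Hom(M,X[p]) = 0$ for $p > g + 2g' + 1$. With Proposition \ref{tauk}(1) this gives $\OO_x \in M^\perp$. But $M$ is a nonzero $SL(V)$-equivariant object, so its support is all of $\PP^n$.
\end{proof}

\begin{proposition} \label{perp}
A narrow exceptional object $X$ lies in $M^\perp$.
\end{proposition}

\begin{proof}
Since $\chi(M,M) = 1+e$ does not divide $\chi(X,X) = 1$, we have $X \notin \langle M \rangle$. So $X^{\leq 1} \neq 0$. Put $T = X^{\geq 2}$ and $k' = k-R-3$, and write $H^q(T) = M^{\oplus c_q}$. Note that $k' > 2g+R+1$.

We have $\Hom(M,X^{\leq 1}[p]) = 0$ for $p \geq g+2$. By Proposition \ref{tauk}(1), it follows that $\Hom(M,T[p]) = 0$ for $g+1 \leq p \leq k'+1$. By Lemma \ref{extM}(2), the only differentials in the spectral sequence $\Ext^p(M,H^q(T)) \Rightarrow \Hom(M,T[p+q])$ are the maps
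\[\Hom(M,H^q(T)) \to \Ext^2(M,H^{q-1}(T)).\]
The kernel contributes in degree $q$ and the cokernel in degree $q+1$. Therefore
\begin{equation} \label{tail}
c_q = e\,c_{q-1} \qquad \text{for } g+2 \leq q \leq k'.
\end{equation}

Suppose first that $c_{g+1} = 0$. Then $H^q(X) = 0$ for $g < q \leq k'$, and Lemma \ref{A}(2) gives $X \cong X^{\leq g} \oplus X^{\geq k'+1}$. As $X$ is indecomposable, $X = X^{\leq g}$. So $\Hom(M,X[p]) = 0$ for $p > 2g$. With Proposition \ref{tauk}(1) this gives $X \in M^\perp$.

Suppose now that $c_{g+1} > 0$. We will produce a higher self-extension of $X$. In the spectral sequence $\Ext^p(H^q(T),M) \Rightarrow \Hom(T,M[p-q])$, consider the differential
\[\Hom(H^{g+1}(T),M) \to \Ext^2(H^{g+2}(T),M).\]
By \eqref{tail} its source has dimension $c_{g+1}$ and its target has dimension $e^2c_{g+1}$. It is not surjective, so $\Hom(T,M[-g]) \neq 0$. Since $\Hom(X^{\leq 1},M[-g-1]) = 0$, also $\Hom(X,M[-g]) \neq 0$.

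Let $p \geq -g$ be maximal with $\Hom(X,M[p]) \neq 0$. Let $b$ be maximal with $H^b(X) \neq 0$; by \eqref{tail}, $b \geq k'$. There is an exact sequence
\[\Hom(X,X[b+p]) \to \Hom(X,M[p])^{\oplus c_b} \to \Hom(X,X^{\leq b-1}[b+p+1]).\]
We claim that the last group is zero. It suffices to show that $\Hom(X,H^q(X)[b+p+1-q]) = 0$ for $q < b$. For $q \geq 2$ this follows from the maximality of $p$. For $q \leq 1$ the shift is at least $k'-g > g+R+1$. Since $X = X^{\geq -R-1}$, the group vanishes by Lemma \ref{A}(2). Hence $\Hom(X,X[b+p]) \neq 0$ with $b+p > 0$, which is a contradiction.
\end{proof}

\begin{proposition} \label{D2}
A narrow object $X \in M^\perp$ lies in $\cD_2$.
\end{proposition}

\begin{proof}
Let $j$ be minimal with $X \in \cD_j$, and suppose $j \geq 3$. There is an exact triangle
\[Y[-1] \to X \to X' \xrightarrow{f} Y,\]
where $X' \in \cD_{j-1}$ and $Y$ is a nonzero direct sum of shifts of $L_j$. The decomposition of $\cA$ in Lemma \ref{A}(3) shows that $H^q(X') \in \cD_{j-1}$ and $H^q(X) = H^q(X') \oplus H^q(Y[-1])$. By Proposition \ref{tauk}(2), the objects $(X')^{\leq 1}$ and $Y[-1]$ have cohomology only in degrees $-R-1,\dots,1$. Since $m = R+3$, Lemma \ref{A}(3) gives $\Hom((X')^{\leq 1},Y) = 0$. So $f$ factors through $T = (X')^{\geq 2}$, which lies in $\langle M \rangle$.

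Because $X \in M^\perp$, the map $f$ induces an isomorphism $\Hom(-,X') \to \Hom(-,Y)$ of functors on $\langle M \rangle$. Thus $\Hom(-,Y)$ is a retract of the representable functor $\Hom(-,T)$. Idempotents split in $\langle M \rangle$ by Lemma \ref{A}(1), so retracts of representable functors are representable. As a shift of $L_j$ is a summand of $Y$, there is $T' \in \langle M \rangle$ with
\[\Hom(M,T'[p]) \cong \Ext^p(M,L_j) \quad \text{for all } p.\]

Write $H^q(T') = M^{\oplus c_q}$, and let $a$ and $b$ be the smallest and largest $q$ with $c_q \neq 0$. By Lemma \ref{extM}(2), the lowest nonzero group on the left has $p = a$ and dimension $c_a$. The highest has $p = b+2$ and dimension $ec_b$. Lemma \ref{extM}(3) now gives $a = b = j-2$ and $c_a > ec_a$, which is absurd.
\end{proof}

\begin{proposition} \label{char}
The category $\cD_2 \cap M^\perp$ contains no exceptional object.
\end{proposition}

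\begin{proof}
We use the following result of Polishchuk \cite[Lemma 2.2]{Pol}. If a connected, simply connected semisimple group acts on a smooth projective variety, then every exceptional object lifts to the equivariant derived category.

Take $G = SL(V)$. Its representation ring is the polynomial ring $\Z[\lambda_1,\dots,\lambda_n]$, where $\lambda_i = [\Lambda^iV^*]$. Let $X \in \cD_2 \cap M^\perp$ be exceptional, and make it equivariant. In equivariant K-theory we have $[X] = \alpha_0[L_0] + \alpha_1[L_1] + \alpha_2[L_2]$, where $\alpha_j$ is the equivariant Euler characteristic of $X(j)$. The equivariant Euler form $\chi_G$ is linear over the representation ring in its second argument. By Lemma \ref{extM}(1),
\[0 = \chi_G(M,X) = \lambda_1\alpha_0 - \lambda_2\alpha_1 + \lambda_3\alpha_2.\]
Since $n \geq 3$, the elements $\lambda_1,\lambda_2,\lambda_3$ are independent variables. Comparing linear terms shows that each $\alpha_j$ has constant term zero. The same is then true of $\chi_G(X,X) = \sum\alpha_j\chi_G(X,L_j)$. But $\chi_G(X,X) = 1$.
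\end{proof}

\begin{theorem} \label{main}
Let $n \geq 3$ and $R \geq 0$. There is a nonempty open subset of $\Stab^\dagger(\PP^n)$ on which every exceptional object and every skyscraper sheaf has width greater than $R$. Each point of this subset has distance greater than $R/2$ from every geometric and every algebraic stability condition.
\end{theorem}

\begin{proof}
We may take $R$ to be an integer. Run the argument of this section with $R+1$ in place of $R$. By Lemma \ref{sky} and Propositions \ref{perp}, \ref{D2} and \ref{char}, every exceptional object and every skyscraper sheaf has $\tau^k$-width greater than $R+1$. The widths of an object for two stability conditions differ by at most twice their distance. So the first statement holds on the open set of $\sigma \in \Stab^\dagger(\PP^n)$ with $d(\sigma,\tau^k) < 1/2$. For a geometric or algebraic stability condition, some skyscraper sheaf or exceptional object has width zero. This gives the second statement.
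\end{proof}

\begin{remark}
On $\PP^2$ the module $M$ is the line bundle $\OO(1)$, so $e = 0$, and $M^\perp$ is generated by the exceptional pair $(\OO(-1),\OO)$. The proof of Proposition \ref{char} breaks down there because $\lambda_3 = 1$. This is consistent with Li's theorem, which shows that the hypothesis $n \geq 3$ is necessary.
\end{remark}

\end{document}
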